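# Exact asymptotics of the critical function for a particle in a driven infinite square well

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the critical function $\varepsilon_c(\omega)$ of a particle in an infinite square well driven by a monochromatic field. It is the supremum of the amplitudes at which an invariant torus of frequency $\omega$ exists. Earlier determinations were numerical and concerned frequencies below that of the field. For large Diophantine $\omega$ we prove an explicit three-term formula with error $O(1/\omega)$. The first two coefficients are given by elliptic integrals and the third by Lerch's cotangent series. The threshold is set by grazing collisions with the walls. At low frequency we determine the asymptotic thresholds between consecutive primary resonances to within 1.4%.

## I. INTRODUCTION

In a periodically driven system with one degree of freedom, a rotational invariant torus confines all other trajectories. The amplitude at which the torus of frequency $\omega$ disappears defines the critical function. In general this function is very irregular, and no formula for it is known. KAM theory bounds it from below and converse KAM theory from above. Close bounds have usually required computer assistance, as for the standard map [7,8].

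We consider a particle of mass $m$ between elastic walls at $x=\pm a$, with Hamiltonian
$$H=\frac{p^2}{2m}+\varepsilon x\cos\Omega t. \tag{1.1}$$
We scale $m=a=\Omega=1$ until Sec. IV D.

Lin and Reichl [2] estimated the thresholds between the primary resonances $\omega=1/n$, $n$ odd. Fuka *et al.* [3] approximated the tori by periodic orbits, and Drossel and Prellberg [4] studied the equivalent shaken box. Chandre [1] computed $\varepsilon_c(\omega)$ for $0<\omega<1$ by a numerical renormalization, whose agreement with the true threshold is conjectural. For the related Fermi–Ulam maps, tori exist at high energy [5] and explicit criteria exclude some of them [6], but these results do not locate the threshold.

We define $\varepsilon_c(\omega)$ as the supremum of the amplitudes for which a torus of frequency $\omega$ exists (compare the upper critical function of [9]). Reference [1] takes these amplitudes to form an interval, in which case the two definitions agree. We neither assume nor prove this.

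Let $\tau(t)\in[3/4,1]$ be the root of
$$\tau^4\cos^2t=4\tau-3, \tag{1.2}$$
and put
$$\Gamma_0=\int_0^{\pi/2}\frac{dt}{\tau},\qquad \Gamma_1=\frac1{2\sqrt6}+\frac1{360}\int_0^{\pi/2}\big(28+25\tau-\tau^2-6\tau^3-6\tau^4\big)\,dt,$$
$$\Lambda(x)=\sum_{l\ge1}\frac{\cot\pi lx}{l^3}.$$
We write $\|x\|$ for the distance from $x$ to the integers.

**Theorem 1.** *Fix $\gamma>0$. As $\omega\to\infty$ through frequencies satisfying*
$$\|l(\omega+1)/2\|\ge\gamma\,l^{-6/5}\qquad(l\ge1), \tag{1.3}$$
*we have*
$$\varepsilon_c(\omega)=\frac{\omega^2}{\Gamma_0^2}-\frac{2\Gamma_1}{\Gamma_0}-\frac{32}{3\pi^3}\,\Lambda\!\Big(\frac{\omega+1}2\Big)\frac{\log\omega}{\omega}+O\!\Big(\frac1\omega\Big). \tag{1.4}$$
*Moreover, $\varepsilon_c(\omega)\le\omega^2/\Gamma_0^2+C\log\omega$ for every $\omega\ge2$, with an absolute constant $C$.*

Condition (1.3) defines a 2-periodic set whose relative measure tends to one as $\gamma\to0$. The first two terms of (1.4) are approximately $0.272\,\omega^2-0.40$. For $\omega\in\sqrt5+2\mathbb N$, Lerch's value $\Lambda(\frac{1+\sqrt5}2)=-\pi^3/(45\sqrt5)$ [10] makes the third term equal to $\frac{32}{135\sqrt5}\frac{\log\omega}\omega$.

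**Theorem 2.** *For odd $n$, let $\varepsilon_n$ be the supremum of $\varepsilon_c(\omega)$ over $1/(n+2)<\omega<1/n$. Then*
$$0.9716\le\liminf_{n\to\infty}\pi^2n^2\varepsilon_n\le\limsup_{n\to\infty}\pi^2n^2\varepsilon_n\le 63/64 .$$

The overlap estimate in [1] gives $\pi^2/4$ for this limit.

Several of our tools have precedents. Tori under slow driving go back to Arnold [11]. Gorelyshev and Neishtadt [12] developed adiabatic theory with impacts, including transitions between modes of motion. Pnueli and Rom-Kedar [13] studied return maps near tangency in near-integrable impact systems. What Theorem 1 adds is a pair of existence and non-existence results that match up to $O(1/\omega)$. Theorem 2 makes the local standard-map approximation of [14] rigorous for this model, using the computer-assisted results [7,8]. Theorem 1 uses no such input.

Section II describes the model and its tori. Section III constructs the return map near grazing. Section IV proves the two theorems.

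## II. MODEL

The equation of motion is $\ddot x=-\varepsilon\cos t$. We call $x=1$ the ceiling and $x=-1$ the floor. A particle that touches a wall with zero speed rests there only while the field presses it against that wall. The system is invariant under time reversal and under the mirror symmetry $(x,t)\mapsto(-x,t+\pi)$.

Unfold the well by the usual angle $\varphi$, with the walls at $\varphi\in\pi\mathbb Z$. An *invariant torus* is a continuous graph $\dot\varphi=P(\varphi,t)$, $2\pi$-periodic in both variables, that is a union of trajectories. Its frequency is $\omega=\lim\varphi(t)/t$, which we take positive.

Between impacts the motion is a *flight* $x=\varepsilon\cos t+c_0+c_1t$. Two distinct flights differ by an affine function of time. If they meet, they have different velocities and so cannot lie on the same torus.

**Lemma 1.** *On an invariant torus the particle hits the two walls alternately, possibly with zero speed. The time of an impact is an increasing function of the time of the previous one.*

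*Proof.* Consider the ceiling. Suppose that $P$ vanishes there at a time when $\cos t<0$. The particle then rests on the wall, so $P=0$ there for a while. But trajectories of the torus starting slightly off the wall hit it soon afterwards with non-zero speed, a contradiction. If $P$ vanishes when $\cos t=0$, the particle rests on the wall in the adjacent interval where $\cos t<0$, and the same argument applies. Thus $P\ne0$ on the ceiling whenever $\cos t\le0$.

When $\cos t>0$ the wall repels. Each trajectory then arrives from one side of the corresponding line $\varphi=\text{const}$ and leaves to one side. For close times $t_1<t_2$, the flight leaving at $t_1$ and the flight arriving at $t_2$ lie on opposite sides, since otherwise they would cross. Hence the departure side is locally constant and opposite to the arrival side.

Each wall is therefore always crossed in the same direction, which is positive because $\omega>0$. Monotonicity follows because flights on the torus do not meet. ∎

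Until Sec. IV C we put
$$\delta=\varepsilon^{-1/2}\ll1,\qquad L=\log(1/\delta),\qquad b=4/\sqrt6,$$
and measure speeds in units of $\sqrt\varepsilon$. An upward flight with mean time $U$ and duration $2\delta\tau$ has speed
$$\frac1\tau\mp\cos U\,\frac{\sin\delta\tau}{\delta}+\frac{\sin U}{\delta}\Big(\frac{\sin\delta\tau}{\delta\tau}-\cos\delta\tau\Big) \tag{2.1}$$
at the ceiling (upper sign) and at the floor (lower sign). For a downward flight, replace $\delta$ by $-\delta$. Flights preserve the area form $d(\text{speed}^2)\wedge dt$.

## III. RETURN MAP NEAR GRAZING

We first construct a family of motions that grazes the ceiling at $t\approx0$ and the floor at $t\approx\pi$. We then follow nearby trajectories over half a period of the field. Below, $c=\cos U$ and a dot denotes $d/dU$.

### A. The grazing motion

**Lemma 2.** *There are functions $v,w$ and $\tilde\tau=\tau+\delta\tau_1+\delta^2\tau_2+\cdots$, smooth near $[0,\pi]\times\{\delta=0\}$, with the following properties. The leading term $\tau$ solves (1.2). The functions $v,w$ are even in $\delta$, and $w(t)=v(\pi-t)$. Up to $O(\delta^\infty)$, the upward flight $(U,\tilde\tau(U))$ has speed $w(U-\delta\tilde\tau)$ at the floor and $v(U+\delta\tilde\tau)$ at the ceiling.*

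*Proof.* Expand (2.1). Order zero gives $v_0=1/\tau-\tau c$ and $w_0=1/\tau+\tau c$. Order one gives
$$\tau\dot v_0+w_0\tau_1/\tau=-\tau\dot w_0+v_0\tau_1/\tau=\tfrac13\tau^2\sin U.$$
Since $v_0+w_0>0$, this has a smooth solution $\tau_1$ exactly when $\dot J=0$, where $J=2/\tau+\frac23\tau^3c^2$.

We take $J=8/3$, which is (1.2). With $R=\tau^2+2\tau+3$, this equation reads $\sin U=(1-\tau)\sqrt R/\tau^2$. Hence $\tau$ continues analytically through $U=0$ and $U=\pi$. One finds
$$v_0w_0=-\tfrac12\partial_\tau J=\frac{4(1-\tau)}{\tau^2},\qquad\tau_1=-\frac{\tau^2\sqrt R}6,\qquad\dot\tau=\tau c\,\tau_1. \tag{3.1}$$

Orders $2j$ and $2j+1$ are the linearization of orders zero and one, with known inhomogeneous terms. They reduce to
$$\frac d{dU}(v_0w_0\tau_{2j})=f_j$$
with $f_j$ smooth, and then determine $v_{2j}$, $w_{2j}$ and $\tau_{2j+1}$. The equations are invariant under $U\to\pi-U$, $v\leftrightarrow w$. By induction $f_j$ is odd about $\pi/2$, so its primitive vanishing at $0$ also vanishes at $\pi$. This primitive is divisible by $v_0w_0$, whose zeros at $0$ and $\pi$ are simple. Borel's lemma sums the series. ∎

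By evenness, downward flights join the same two curves. Near $t=0$ we have $v=bt/2+O(t^2+\delta^2)$, and we use the formulas for negative $v$ as well. From now on we omit errors $O(\delta^\infty)$.

The floor-to-floor map $t\mapsto t+4\delta\tau+\cdots$ is, to all orders, the time-$\delta$ map of a vector field. We can therefore label the floor impacts by a real *index* $s$, with
$$t=T(\delta s),\qquad T(0)=0,\qquad T'=4\tau+O(\delta).$$
The ceiling impacts are at $t=T_c(\delta s)$, and each flight increases $s$ by $1/2$. This labelling is unique up to a shift, so the symmetry in Lemma 2 gives a number $N$ with
$$T_c(\delta s)=\pi-T(\delta(N-s)). \tag{3.2}$$

**Lemma 3.** $\;2N=\Gamma_0/\delta+(\Gamma_1+b/6)\,\delta+O(\delta^2)$.

*Proof.* The action of an upward $(+)$ or downward $(-)$ flight is
$$h_\pm=h\pm\tfrac23\delta\tau^2\sin U+\delta^2\tau^5\Big(\frac{c^2}{15}-\frac{\sin^2U}{45}\Big)+O(\delta^3),\qquad h=\frac1\tau-\frac{\tau^3c^2}3.$$
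In this proof a prime denotes $d/dk$, where $k=2s$. Write the ceiling and floor times as $S(k)\pm\delta^2Z(k)$, and let $U(k)=\frac12[S(k+\frac12)+S(k-\frac12)]$. To the order needed, the flights have mean time $U$ and parameters $\hat\tau\pm\delta Z$, where
$$2\delta\hat\tau=U'-U'''/12.$$
The reflection laws are the Euler–Lagrange equations of
$$\tfrac12(h_++h_-)=h(\hat\tau,U)+\delta^2\mathcal L_2+O(\delta^3),$$
$$\mathcal L_2=\tfrac12h_{\tau\tau}Z^2+\tfrac43\tau Z\sin U+\tau^5\Big(\frac{c^2}{15}-\frac{\sin^2U}{45}\Big).$$
Put $G=h_\tau$ and note that $J=h-\tau h_\tau$. Invariance under translations of $k$ gives the first integral
$$J(\hat\tau,U)+\tfrac1{12}(\hat\tau G''-\hat\tau'G')+\delta^2(1-\tau\partial_\tau)\mathcal L_2+O(\delta^3).$$
At leading order $Z=\tau_1$, the middle term is $\frac13\delta^2\tau^3\ddot G$, and $\dot G=\frac23\tau^2c\sin U$. By (3.1), the integral is therefore $J(\hat\tau,U)+\delta^2J_2+O(\delta^3)$, with
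$$J_2=\frac{4\tau_1^2}{\tau^3}+\frac49\tau^5c^2\tau_1\sin U-\frac2{45}\tau^5(3-2c^2)=\frac{99\tau-72\tau^2+25\tau^3+10\tau^4+22\tau^5}{135}.$$
Thus $J_2-2v_0w_0\tau_2$ is constant. The only solution regular at $\tau=1$ is
$$\tau_2=-\tau^2\,(84-15\tau+57\tau^2+32\tau^3+22\tau^4)/1080.$$
It follows that
$$U'=2\delta\Big[\tau+\delta^2\tau_2+\tfrac13\delta^2\tau\,\tfrac d{dU}(\tau\dot\tau)+O(\delta^3)\Big].$$

The floor time is $U-\delta^2(\frac12\tau\dot\tau+\tau_1)+O(\delta^3)$, and $\dot\tau=\tau_1=-1/\sqrt6$ at $U=0$. So $s=0$ corresponds to $U_0=-3\delta^2/(2\sqrt6)+O(\delta^3)$. By (3.2), $s=N/2$ corresponds to $U=\pi/2$. Therefore
$$2N=2\int_{U_0}^{\pi/2}\frac{dU}{U'}=\frac{\Gamma_0}\delta+\delta\Big[\frac3{2\sqrt6}-\frac1{3\sqrt6}-\int_0^{\pi/2}\Big(\frac{\tau_2}{\tau^2}+\frac{\dot\tau^2}{3\tau}\Big)dU\Big]+O(\delta^2).$$
Since $\dot\tau^2/(3\tau)=\tau(4\tau-3)R/108$, the bracket equals $\Gamma_1+b/6$. ∎

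### B. Regular bounces

A floor impact with time $t$ and speed $W$ has *plus coordinates* $(s,\eta)$ given by
$$t=T(\delta s),\qquad W^2=w(t)^2+\frac{128}3\,\frac{\delta^2\eta}{T'(\delta s)}.$$
We use them from $t\approx0$ to $t\approx\pi/2$. For negative times we use the *minus coordinates*, obtained by $(t,s)\to(-t,-s)$.

A *bounce* is the motion from the floor to the ceiling and back. Let its ceiling impact have time $T_c(\sigma)$, $\sigma=\delta s_c$, and speed $v+u$. The two floor impacts have indices $s_c\pm\frac12+z_\pm$. Put $E_\pm=\frac{128}3\delta^2\eta_\pm$. The functions $z_\pm$ and $E_\pm$ are smooth in $(\sigma,u,\delta)$ and vanish at $u=0$. By (2.1),
$$z_\pm=\mp\frac u{2w}\,[1+O(\delta+|u|)].$$
Conservation of area reads $E_u(1+\delta z_\sigma)-\delta E_\sigma z_u=2(v+u)T_c'$. Hence
$$E_\pm=T_c'\,(2v+u)\,u+O(\delta u^2). \tag{3.3}$$

Call the bounce *regular* if $s_c\ge1/4$. Then $v\asymp\delta s_c$ and $v=2b\delta s_c[1+O(\delta s_c)]$. An actual bounce has $v+u\ge0$, so $2v+u\ge\max(v,|u|)$ and $u=O(\delta\eta/s_c)$. For bounded $\eta$ this gives
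$$\Delta\eta=O\Big(\frac{\delta\eta^2}{s_c^2}\Big),\qquad\Delta s=1-\frac{b\delta\eta}{2s_c}+O\Big(\delta^2|\eta|+\frac{\delta\eta^2}{s_c^3}\Big). \tag{3.4}$$
If $\eta\ge-1/20$, then (3.3) has a solution with $v+u\asymp v$. The bounce then does occur and depends smoothly on $(s,\eta)$. All derivatives of the remainders in (3.4) are $O(\delta^2+\delta/s_c^2)$.

The same statements hold in minus coordinates, with $|s_c|$ in place of $s_c$. Near $t=\pi/2$ we change from plus to minus coordinates by one upward flight followed by the mirror symmetry. By (3.2) and (3.3), this sends $(s,\eta)$ to $(s+\frac12-N,\eta)$, up to $O(\delta^2\eta)$.

Now sum over the regular bounces between $t\approx0$ and $t\approx\pi$. The variable $\eta$ changes by $O(\delta\eta^2)$. Besides $1/2$ per flight, the index gains
$$-N-b\delta L\eta+O(\delta\eta). \tag{3.5}$$
Where $\eta$ stays above $-1/20$, all derivatives of these remainders are $O(\delta)$.

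### C. The central bounce

Consider a ceiling impact at a time $t=O(\delta)$ with speed $V=O(\delta)$. Expand the force to second order and integrate the work along the two adjacent flights. The floor impacts have times $t_\pm=t\pm\delta(2-V)+O(\delta^3)$ and speeds given by
$$W_\pm^2=4+V^2-2t_\pm^2\pm\tfrac83\delta t_\pm-\tfrac43\delta^2+O(\delta^4).$$
Put $V=2b\delta p$. On the floor, put $t=4\delta X$ and $W^2=4-2t^2-\frac43\delta^2+\frac{32}3\delta^2Y$. Up to smooth errors $O(\delta^2)$,
$$p^2=Y_-+X_-=Y_+-X_+,\qquad X_+=X_-+1-b\delta p. \tag{3.6}$$

The family of Lemma 2 satisfies (3.6), and its Taylor coefficients in $\delta$ are polynomials in $s$. At leading order $X=s$, $Y=s^2+\frac14$, and $p$ equals the ceiling index. At the next order, (3.6) determines $X$ and $Y$ up to constants. These are fixed by $T(0)=0$ and by the requirement that $Y+X$ be a square. Up to $O(\delta^2)$, the plus and minus coordinates are therefore
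$$X=s\mp\tfrac12b\delta s^2,\qquad Y=X^2+\tfrac14\pm\tfrac23b\delta\,(X^3-X/4)+\eta\,[1+O(\delta)]. \tag{3.7}$$

Let the bounce start at minus coordinates $(s,\eta)$, with $\vartheta=s+\frac12\in[-\frac23,\frac23]$, and end at plus coordinates $(s^+,\eta^+)$. Substituting (3.7) in (3.6) gives
$$p^2=\vartheta^2+\eta+O(\delta|\vartheta|+\delta|\eta|+\delta^2), \tag{3.8}$$
$$s^+=s+1+b\delta\,(\vartheta^2+\tfrac14-p)+O(\delta^2),$$
$$\eta^+=\eta+b\delta\,(2p\vartheta-\tfrac43\vartheta^3-\tfrac23\vartheta)+O(\delta|\eta|+\delta^2).$$

### D. The return map

A *passage* consists of a central bounce and the regular bounces that follow it, up to the start of the next central bounce. Suppose that the central bounce of the $j$th passage is impact number $k_j$, with $k_j\equiv j$ mod 2. Put $\theta_j=\vartheta_j+(j-k_j)/2$, so that $\theta_j\equiv\vartheta_j$ mod 1. Since this passage starts near $t=j\pi$, the frequency of the trajectory is
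$$\lim k_j/j=1-2\lim\theta_j/j. \tag{3.9}$$

Given $\omega$, define
$$\nu=\frac{1-\omega}2,\qquad\beta=\frac\omega2-N+\frac{b\delta}{12}=\frac12\Big(\omega-\frac{\Gamma_0}\delta-\Gamma_1\delta\Big)+O(\delta^2).$$
Let $B_2,B_3$ be the 1-periodic Bernoulli functions. For $|\vartheta|\le1$,
$$B_2=\vartheta^2-|\vartheta|+\tfrac16,\qquad B_3=\vartheta^3-\tfrac32\vartheta|\vartheta|+\tfrac12\vartheta.$$
Put $\mu=p-|\vartheta|$. By (3.8), $\mu\vartheta=O(|\eta|+\delta)$. Combining Secs. III B and III C gives the following result.

**Proposition 4.** *An alternating passage with $|\eta|\le2$ satisfies (3.8) and*
$$\eta'=\eta-\tfrac43b\delta B_3(\theta)+O(\delta|\eta|+\delta^2),$$
$$\theta'=\theta+\nu+\beta+b\delta\,[B_2(\theta)-\mu-L\eta']+O(\delta|\eta|+\delta^2). \tag{3.10}$$
*Conversely, suppose that $-1/30\le\eta\le2$ and that the right side of (3.8) is positive. Then the passage is alternating, with non-zero impact speeds.*

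### E. Averages along orbits

Assume (1.3), so that $\|l\nu\|\ge\gamma l^{-6/5}$. Constants may now depend on $\gamma$. Solve
$$\xi(\theta+\nu)-\xi(\theta)=B_2(\theta),\qquad\chi(\theta+\nu)-\chi(\theta)=-\tfrac43bB_3(\theta),\qquad\chi(0)=0.$$
The points $l\nu$, $|l|\le M$, are separated by at least a constant times $M^{-6/5}$. Hence $\sum_{l\le M}\|l\nu\|^{-1}\le CM^{6/5}\log M$. It follows that $\xi\in C^{3/4}$ and $\chi\in C^{7/4}$, with Fourier tails $O(M^{-3/4})$ and $O(M^{-7/4})$.

Since $B_3=\frac3{2\pi^3}\sum l^{-3}\sin2\pi l\theta$, we have
$$\chi(\theta)=\frac b{\pi^3}\sum_{l\ge1}\frac{\cos2\pi l(\theta-\nu/2)-\cos\pi l\nu}{l^3\sin\pi l\nu}.$$
Its mean is $\bar\chi=b\pi^{-3}\Lambda(\frac{\omega+1}2)$. Define
$$I=\eta-\delta\chi(\theta),\qquad\beta_*=\beta-b\delta^2L\bar\chi.$$
The relation $\beta_*=O(\delta^2)$ reads
$$\omega=\frac{\Gamma_0}\delta+\Gamma_1\delta+\frac{16}{3\pi^3}\Lambda\Big(\frac{\omega+1}2\Big)\delta^2L+O(\delta^2). \tag{3.11}$$
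Squaring and solving for $\varepsilon=\delta^{-2}$ gives the right side of (1.4).

Because $\chi(\theta)=O(|\vartheta|)$, Eq. (3.8) also holds with $I$ in place of $\eta$. Therefore
$$|\mu|\le C\delta+C\min\big(|I|/|\vartheta|,\,|I|^{1/2}\big),\qquad\mu\ge-C\delta\ \text{ if }I\ge0. \tag{3.12}$$
When $\beta=O(\delta L)$, Proposition 4 becomes
$$I'=I+O(\delta|I|+\delta^2L), \tag{3.13}$$
$$\theta'=\theta+\nu+\beta+b\delta\,[B_2(\theta)-\mu-LI-\delta L\chi(\theta')]+O(\delta|I|+\delta^2). \tag{3.14}$$

By (1.3), every interval $[Q,Q^{6/5}/\gamma]$ with $Q>1$ contains the denominator $q$ of a convergent of $\nu$. For such $q$, the points $\theta_0+j\nu$, $0\le j<q$, are $1/(2q)$-separated modulo 1. They come within $3/(2q)$ of every point.

**Lemma 5.** *Let $|\beta|\le\delta^{3/2}$ and $A\le\delta$. Let an infinite sequence $(\theta_j,I_j)$ with $|I_j|\le A$ satisfy (3.14). Denote limiting time averages by bars. Then $\overline{|\mu|}\le C(\delta+AL)$ and*
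$$\overline{\theta_{j+1}-\theta_j}-\nu=\beta_*-b\delta\,(L\bar I+\bar\mu)+O(\delta^2+\delta A+\delta^{1/4}|\beta_*|).$$

*Proof.* Work in blocks of $q$ steps, where $q$ is a convergent denominator with $\delta^{-3/5}\le q\le C\delta^{-18/25}$. In a block, write
$$\theta_j=\theta_0+j\nu+b\delta\,[\xi(\theta_0+j\nu)-\xi(\theta_0)]+e_j.$$
Since $B_2$ is Lipschitz,
$$e_{j+1}-e_j=\beta-b\delta\,[\mu_j+LI_j+\delta L\chi(\theta_{j+1})]+O(\delta|e_j|+\delta A+\delta^2). \tag{3.15}$$
The right side is $O(\delta|e_j|+\delta^{3/2})$, so $e_j=O(q\delta^{3/2})=o(1/q)$. The $\theta_j$ thus lie within $o(1/q)$ of the rigid rotation. By (3.12) and the Lipschitz continuity of $\chi$,
$$\sum|\mu_j|\le C(q\delta+\sqrt A+qA\log q)\le Cq(\delta+AL),\qquad\sum\chi(\theta_{j+1})=q\bar\chi+O(1).$$
Inserting these bounds in (3.15) gives $|e_j|\le Cq(|\beta_*|+\delta^2L)$. Hence $\delta|e_j|=O(\delta^{1/4}|\beta_*|+\delta^2)$. Finally,
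$$\delta\,|\xi(\theta_0+q\nu)-\xi(\theta_0)|\le C\delta q^{-3/4}\le Cq\delta^2.$$
Summing (3.15) over the block proves the lemma. ∎

## IV. CRITICAL FUNCTION OF THE MODEL

### A. Non-existence of tori above the threshold

Suppose that a torus of frequency $\omega$ exists for a large $\varepsilon$. We use it together with its mirror image. At the start of a passage it lies in $\eta>-1/2$. Otherwise, by (3.8), the flight would fall back to the floor, contrary to Lemma 1.

We compare the torus with a *broken trajectory*. At the start of each passage, reset the speed to the smaller of the speed on the torus and a prescribed cap. When the cap is used, the passage is alternating by Proposition 4. The particle then remains slower than the torus, since it cannot merge with one of its trajectories.

A slower flight arrives later. By Lemma 1 and induction, the $k$th impact of the broken trajectory is no earlier than that of a trajectory on the torus. By (3.9),
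$$\liminf\theta_j/j\ge\nu. \tag{4.1}$$

With the cap $\eta=1$, Eqs. (3.10) and (4.1) give $\beta\ge-C\delta L$. This uses no arithmetic condition and proves the last assertion of Theorem 1.

Now assume (1.3) and $\beta_*\le0$, so that $\beta=O(\delta L)$. We show that $\beta_*\ge-C\delta^2$. Let
$$A=\max\big(\delta^{11/10},\,-\min I\big),$$
where the minimum is over the torus and its mirror image at the start of a passage. Use the cap $I=A$, so that $|I_j|\le A$ along the broken trajectory.

For $|I|\le2A$, Eqs. (3.12) and (3.14) show that $\theta-b\delta\xi(\theta)$ advances by $\nu+\beta+O(\delta L\sqrt A)$ per passage. With (4.1) and $\beta\le C\delta^2L$, this gives
$$|\beta|\le C\delta L\sqrt A. \tag{4.2}$$

Suppose that $A>\delta^{11/10}$. Follow a trajectory of the torus starting at $I=-A$ for $q$ passages, where $q$ is a convergent denominator with $4A^{-1/2}\le q\le CA^{-3/5}$. By (3.13), $I$ changes by
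$$O\big(q\delta A+q\delta^2L\big)=o(A).$$
By (4.2), $\theta_j$ differs from $\theta_0+j\nu$ by $O(\delta+q\delta L\sqrt A)=o(\sqrt A)$. Some passage therefore has $|\vartheta|\le\sqrt A/2$. There (3.8) gives $p^2\le A/4-A+o(A)<0$, which is impossible.

Hence $A=\delta^{11/10}$, and (4.2) gives $|\beta|\le\delta^{3/2}$. Lemma 5 and (4.1) now yield
$$0\le\beta_*+C(\delta^2+\delta^{1/4}|\beta_*|).$$
So $\beta_*\ge-C\delta^2$ whenever a torus exists. The right side of (3.11) increases with $\varepsilon$, which proves the upper bound in (1.4).

### B. Existence of a torus at the threshold

Choose $\varepsilon$ so that $\beta_*=K\delta^2$, where the constant $K$ is fixed below. By (3.11), it suffices to construct a torus of frequency $\omega$ for this amplitude. We use Moser's small twist theorem [15] in the following form.

*Given $\gamma$, there are $k$ and $\epsilon_0>0$ with the following property. Let $\|l\nu\|\ge\gamma l^{-6/5}$ for all $l\ge1$, and let $0<|\lambda|\le1$. Consider a map*
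$$(\phi,z)\mapsto(\phi+\nu+\lambda z+\lambda f_1,\ z+\lambda f_2)$$
*on $(\mathbb R/\mathbb Z)\times[-1,1]$, with $\|f_i\|_{C^k}\le\epsilon_0$. If every closed graph meets its image, the map has an invariant $C^1$ graph of slope at most one and rotation number $\nu$.*

**Step 1: the cylinder.** For small $\eta$, identify the points near $\vartheta=-1/2$ with their images under the next bounce, which is regular. By (3.4), this bounce is a unit translation up to $O(\delta\eta)$, with derivatives of the error $O(\delta)$. Correct the coordinates near $\vartheta=1/2$ by this error, multiplied by a cutoff. The identification becomes an exact translation, and all the estimates above are preserved. The return map $\Pi$ is now a map of a cylinder, smooth wherever $p\gg\delta^2$.

A circle around this cylinder is an arc of floor impacts whose ends lie on one trajectory. Close the arc along that trajectory. The Poincaré–Cartan integral of the resulting loop is invariant under the flow and the mirror symmetry. For two circles, these integrals differ by the area between them. Hence every such circle meets its image.

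**Step 2: a first change of variables.** Put $r^2=\delta/L$. Let $\xi_r,\chi_r$ be the Fourier truncations of $\xi,\chi$ at order $1/r$. Set
$$\theta=\phi+b\delta\xi_r(\phi),\qquad\eta=\delta\chi_r(\theta)+r^2y,$$
with $y$ in a fixed compact interval of positive numbers. Then $I=r^2(y+o(1))$ and $p^2\asymp\vartheta^2+r^2$. By (3.12)–(3.14) and the bounds on the Fourier tails,
$$\phi'=\phi+\nu+O(\delta r^{3/4}),\qquad y'=y+O(\delta r^{-1/4}). \tag{4.3}$$

Use the variables $(\psi,y)$, where $\psi=\phi/r$. Let $\mathcal S$ be the class of functions all of whose derivatives, including order zero, are $O(\delta^{-\kappa})$ for every $\kappa>0$. The Landau–Kolmogorov inequalities give the following rule: a function in $\delta^{-C}\mathcal S$ that is $O(\delta^{e})$ belongs to $\delta^e\mathcal S$.

By (3.6) and (3.7), $p^2=D+\delta^2D_1(\vartheta,\eta,p)$. Here $D_1$ is smooth, and all derivatives of $D$ in $(\psi,y)$ are $O(rp)$. By induction, all derivatives of $p$ are $O(r)$. Since $\Pi$ is a smooth function of $(\vartheta,\eta,p)$, the rule and (4.3) give
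$$\Pi=\mathrm{id}+(\nu/r,0)+f,\qquad f\in\delta^{7/8}\mathcal S.$$

**Step 3: averaging.** Write $f=\bar f(y)+\tilde f$, where $\tilde f$ has zero mean. Suppose that $\tilde f\in\delta^e\mathcal S$, with $e\ge7/8$. The equation
$$g(\psi+\nu/r,y)-g(\psi,y)=\tilde f$$
has a solution $g\in\delta^{e-3/5}\mathcal S$. Indeed, the modes beyond $\delta^{-\kappa}/r$ contribute $O(\delta^\infty)$. The others are estimated by the Cauchy–Schwarz inequality and $\sum_{l\le M}\|l\nu\|^{-2}\le CM^{12/5}$.

Conjugation by $\mathrm{id}+g$ replaces $\tilde f$ by a remainder in $\delta^{7/8+e-3/5}\mathcal S\subset\delta^{e+1/4}\mathcal S$. After finitely many steps, $\tilde f\in\delta^M\mathcal S$ for any prescribed $M$. The intersection property makes the second component of $\bar f$ of order $\delta^M$, so by the rule it also lies in $\delta^M\mathcal S$. In the new variables,
$$\Pi(\phi,y)=(\phi+\nu+\alpha(y),\ y)+\delta^M\mathcal S,\qquad\alpha\in r\delta^{7/8}\mathcal S, \tag{4.4}$$
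and still $I=r^2(y+o(1))$.

**Step 4: frequency and twist.** Apply Lemma 5 to the points $(\phi_0+j(\nu+\alpha(y)),y)$, with $A=2r^2y$. Together with (3.12), it gives, for small $\delta$,
$$K-C-Cy\le\alpha(y)/\delta^2\le K+C-by/2,$$
where $C$ does not depend on $K$ or $y$. Take $K=2C+1$. Then $\alpha(1)>0$, and $\alpha(y_1)<0$ for a large constant $y_1$. So $\alpha$ has a zero $y_*\in(1,y_1)$.

In the central bounce, $\partial_\eta p=(1+o(1))/(2p)>0$. Hence $\partial_\eta s^+\le C\delta^2$ and $\partial_\eta\eta^+=1+o(1)$. With (3.5), this gives
$$\partial_\eta\theta'\le-b\delta L/2.$$
Write the total change of variables as $(\theta,\eta)=(\Theta,H)(\phi,y)$. We have $\Theta_\phi=1+o(1)$, and the Jacobian $\mathcal J$ is $r^2(1+o(1))$. Differentiate the first component of the conjugacy equation in $\phi$ and in $y$, and eliminate $\partial_\theta\theta'$. Up to an arbitrarily high power of $\delta$,
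$$\alpha'+\Big(\frac{\Theta_y}{\Theta_\phi}\Big)^{\!+}-\frac{\Theta_y}{\Theta_\phi}=\frac{\mathcal J\,\partial_\eta\theta'}{\Theta_\phi\Theta_\phi^+},$$
where $+$ denotes evaluation at $\phi+\nu+\alpha(y)$. Averaging over $\phi$ gives $\alpha'\le-b\delta^2/4$.

Put $y=y_*+\delta^3z$ and $\lambda=\delta^3\alpha'(y_*)$. For $M$ large enough, (4.4) satisfies the hypotheses of Moser's theorem. Thus $\Pi$ has an invariant circle with rotation number $\nu$.

**Step 5: the torus.** In the variables $(\theta,\eta)$ this circle is a graph of slope $o(r)$, so $dp/d\theta=O(1)$ along it. By Secs. III B and III C, every impact time in the passage is then an increasing function of $\theta$. Flights that are ordered at both ends do not cross, because their difference is affine.

These flights and their mirror images therefore foliate the well and define a continuous graph $P(\varphi,t)$. By (3.9), its frequency is $\omega$. This proves Theorem 1. ∎

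### C. Thresholds between primary resonances

We return to unscaled speeds. Let the impacts occur at times $t_k$ on the walls $x=(-1)^k$, and put $\theta_k=t_k-kn\pi$. The $k$th flight leaves with speed $u_k+\varepsilon\sin\theta_k$ and arrives with speed $u_k-\varepsilon\sin\theta_{k+1}$, where
$$u_k=\frac{2-\varepsilon(\cos\theta_k+\cos\theta_{k+1})}{n\pi+\theta_{k+1}-\theta_k}.$$
The reflection law is $u_k-u_{k-1}=-2\varepsilon\sin\theta_k$. Put
$$K=\pi^2n^2\varepsilon,\qquad u_k=\frac2{n\pi}-\frac{2z_k}{n^2\pi^2}.$$
For bounded $K$ and $z$,
$$z_k=z_{k-1}+K\sin\theta_k,\qquad\theta_{k+1}=\theta_k+z_k+O(1/n). \tag{4.5}$$
This is an exact symplectic analytic perturbation of the standard map. We use two results on that map:

- At $K=0.9716$ it has an analytic invariant curve with rotation number $\rho=(\sqrt5-1)/2$ [7].
- For $K\ge63/64$ it has no rotational invariant circle [8].

*Proof of Theorem 2.* The first curve persists under small analytic exact symplectic perturbations, by the a posteriori KAM theorem of [7]. For large $n$ it gives a torus with $1/\omega=n+2\rho$. This proves the lower bound.

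Conversely, take a torus with $n<1/\omega<n+2$. By Lemma 1, its upward and downward flights induce circle homeomorphisms. The duration of each type of flight therefore varies by less than $2\pi$, and one type always lasts at least $(n-2)\pi$. For that type, the non-negativity of the departure speed at $\theta=-\pi/2$ gives
$$\varepsilon\le\frac{2+2\varepsilon}{(n-2)\pi},$$
so $\varepsilon=O(1/n)$.

At $\theta_k=0$ we have $u_k=u_{k-1}$, so the two durations agree there up to a factor $1+O(1/n)$. Both are therefore $n\pi+O(1)$ everywhere. It follows that $z$ is bounded, and hence so is $K$.

Let $g_1,g_2$ be the two induced maps of $\theta$. By (4.5),
$$g_1(\theta)+g_2^{-1}(\theta)=2\theta+K\sin\theta+O(1/n),$$
and likewise with the indices exchanged. All four maps $g_i^{\pm1}$ are increasing, so they are uniformly Lipschitz up to $O(1/n)$. Along any sequence of such tori with $n\to\infty$, a subsequence converges to two graphs exchanged by the standard map with the limiting value of $K$. Their upper envelope is a rotational invariant circle. By [8], this value of $K$ is less than $63/64$. ∎

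### D. Dependence on the physical parameters

The scaling of [1] is $\varepsilon_c(\omega;m,a,\Omega)=ma\Omega^2\,\varepsilon_c(\omega/\Omega)$. When $\omega/\Omega$ is large and satisfies (1.3), Theorem 1 gives
$$\frac{\varepsilon_c(\omega;m,a,\Omega)}{ma}=\frac{\omega^2}{\Gamma_0^2}-\frac{2\Gamma_1}{\Gamma_0}\Omega^2-\frac{32}{3\pi^3}\Lambda\Big(\frac{\omega+\Omega}{2\Omega}\Big)\frac{\Omega^3}{\omega}\log\frac\omega\Omega+O\Big(\frac{\Omega^3}\omega\Big).$$
At fixed $\omega$, the threshold therefore tends to the non-zero limit $ma\omega^2/\Gamma_0^2$ as the field slows down through such values of $\Omega$.

## V. CONCLUSION

We have obtained the critical function of the driven square well at high Diophantine frequency, with an absolute error that tends to zero. In this regime the threshold is fixed by grazing, and the arithmetic of the frequency first appears at order $\omega^{-1}\log\omega$. At low frequency, the thresholds between primary resonances are governed by the standard map.

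Both results are asymptotic. They do not certify the numerical values of [1] at small $n$. Nor do they decide whether, within the window $O(1/\omega)$, the torus breaks exactly at grazing or slightly before.
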